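\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Met}{\mathfrak{Met}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\sk}{\mathrm{A}}
\newcommand{\sy}{\mathrm{S}}
\newcommand{\WP}{\mathrm{WP}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Pontryagin forms and the Weil-Petersson form:\\
a short proof by moving frames}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Ferreiro P\'erez and
Mu\~noz Masqu\'e that the space of Riemannian metrics on a surface, with
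the pre-symplectic form and the moment map defined by the first Pontryagin
form, reduces to the Teichm\"uller space with $\frac{1}{2\pi^2}$ times the
Weil-Petersson form. The reduced form is read off from a family of coframes
along which the Levi-Civita connection form does not change. The
pre-symplectic forms and moment maps in all dimensions $4r-2$ are obtained
from the same frame formula.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
\cite{FM} (see also \cite{FM06}). In that paper, Ferreiro P\'erez and
Mu\~noz Masqu\'e attach to each Pontryagin form of degree $4r$ an invariant
pre-symplectic form $\sigma$, with a moment map $\mu$, on the space of
Riemannian metrics of a closed oriented $(4r-2)$-manifold. For a surface of
genus greater than one and the first Pontryagin form, they prove that
$\mu^{-1}(0)$ consists of the metrics of constant curvature, and that the
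symplectic quotient is the Teichm\"uller space with the form
\[
\underline{\sigma}=\tfrac{1}{2\pi^2}\,\sigma_{\WP}.
\]
This is Theorem \ref{main} below.

Their proof starts from the curvature of the universal Levi-Civita
connection on the $1$-jet bundle of metrics, computed in \cite{natconn}.
Contracting it in normal coordinates gives $\sigma$ on arbitrary tangent
vectors. Further identities in normal coordinates rewrite the result in
terms of divergences and traces, and this is then restricted to transverse
traceless tensors. The moment map comes from equivariant cohomology.

Our idea is to choose the family of metrics first, so that the general
expression of $\sigma$ is never needed. Let $g=e^{2u}|dz|^2$ and let
$\varphi\,dz^2$ be a holomorphic quadratic differential. The coframes
\[
e^{u}dz+e^{-u}\bar\varphi\,d\bar z
\]
all have the same Levi-Civita connection form, by the Cauchy-Riemann
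equation for $\varphi$. On this family the universal connection is therefore
a fixed form plus an explicit algebraic term, whose differential is the
Weil-Petersson integrand. The proof of the theorem consists of this
observation (Lemma \ref{key}), a frame formula (Lemma \ref{frame}) and one
use of Cartan's formula (Proposition \ref{moment}). It involves no variation
of Christoffel symbols, no normal coordinates and no equivariant cohomology.
From \cite{FM,natconn} we take only definitions, and from Teichm\"uller
theory only the description of the tangent space. For completeness we also
derive the general expression of $\sigma$ (Theorem \ref{general}), which is
not used afterwards.

The constancy of the connection form is a case of a classical fact: if $A$
is an invertible Codazzi tensor, the Levi-Civita connection of
$g(A\cdot,A\cdot)$ is $A^{-1}\nabla^gA$ (see \cite{Hicks,KS}). Bonsante and
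Seppi \cite{BS} use such deformations to compare the Weil-Petersson and
Goldman forms. Bradlyn and Read \cite{BR} use coframes with an arbitrary
Beltrami coefficient to study the gravitational Chern-Simons term. The
argument for the moment map is the lowest-degree part of that of Berline and
Vergne \cite{BV}. What we add is the use of the Codazzi family to compute
$\underline{\sigma}$.

Throughout, $\sigma_{\WP}$ has Wolpert's normalization, for which
$\frac{1}{2\pi^2}\sigma_{\WP}$ represents the class $\kappa_1$
\cite{Wo86}, as the introduction of \cite{FM} requires. Some factors of $2$
in the formulas of \cite{FM} need correcting; see Remark \ref{constants}.

\section{Preliminaries on families of metrics}\label{prelim}

Let $M$ be a closed connected oriented $n$-manifold. The space $\Met M$ of
its Riemannian metrics is open in the space $\mathcal{S}^2(M)$ of symmetric
$2$-tensors, and $\mathcal{G}^+=\Diff^+M\times\mathbb{R}$ acts on it by
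$(\phi,c)\cdot g=e^c\phi_*g$. The subscripts $\sy$ and $\sk$ denote
symmetric and skew-symmetric parts.

Let $g=(g_b)_{b\in B}$ be a smooth family of metrics, with $B$ a
finite-dimensional manifold. On $M\times B$ we write $d=d_M+d_B$, and
$\partial_v$ is the derivative along $v\in TB$. A section of the pull-back
of $TM$ to $M\times B$ is a vector field $Y$ on $M$ depending on $b$. The
\emph{universal Levi-Civita connection} is
\begin{equation}\label{D}
D_XY=\nabla^{g}_XY,\qquad
D_vY=\partial_vY+\tfrac12\,g^{-1}(\partial_vg)\,Y
\qquad(X\in TM,\ v\in TB).
\end{equation}
In coordinates its matrix is
$\Gamma^i_{jk}dx^k+\frac12g^{il}(dg_{lj}-\partial_kg_{lj}\,dx^k)$. This is a
fixed $1$-form in the variables $x^k,g_{ij},\partial_kg_{ij}$, and it is the
one that defines the connection of \cite{FM,natconn} on the $1$-jet bundle.
Thus $D$ is the pull-back of that connection by $(x,b)\mapsto j^1_xg_b$. In
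particular, its curvature along $M\times\{b\}$ depends only on $g_b$ and on
the tensors $\partial_vg$, $v\in T_bB$.

\begin{lemma}\label{frame}
Let $\theta=(\theta^1,\dots,\theta^n)^t$ be a local orthonormal coframe of
$g_b$ depending smoothly on $b$, and write $\partial_v\theta=P(v)\theta$.
The connection form of $D$ in the dual frame is the skew-symmetric matrix
\[
\omega=\omega^b-P_{\sk},
\]
where $\omega^b$ is the Levi-Civita form of $g_b$, that is, the only
skew-symmetric matrix of $1$-forms on $M$ such that
$d_M\theta+\omega^b\wedge\theta=0$.
\end{lemma}

\begin{proof}
Along $M$ this is the definition of $D$. Let $E$ be the dual frame, written
as a row. Then $\partial_vE=-EP(v)$, and since $g=\theta^t\theta$, the
matrix of $\frac12g^{-1}\partial_vg$ is $P(v)_{\sy}$. Hence
$D_vE=-EP(v)_{\sk}$.
\end{proof}

The lemma shows that $D$ is natural: for a fixed $(\phi,c)\in\mathcal{G}^+$,
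replacing $g_b$ and $\theta$ by $e^c\phi_*g_b$ and $e^{c/2}\phi_*\theta$
replaces $\omega$ by $\phi_*\omega$. We write
$\Omega=d\omega+\omega\wedge\omega$. Its restriction to $M\times\{b\}$ is
the Riemannian curvature $\Omega^g$ of $g=g_b$.

\section{Pre-symplectic structures on $\Met M$}

Let $n=4r-2$ and let $f$ be an $O(n)$-invariant polynomial of degree $2r$ on
$\mathfrak{so}(n)$, identified with its symmetric multilinear form. Then
$f(\Omega)$ is a closed $(n+2)$-form on $M\times B$. The $2$-form $\sigma$
of \cite{FM} is its integral along $M$:
\begin{equation}\label{sigma}
\sigma_{g_b}(\partial_vg,\partial_wg)=\int_M\iota_w\iota_vf(\Omega).
\end{equation}
By Section \ref{prelim}, \emph{any} family with the given metric and tangent
vectors can be used on the right. The form $\sigma$ is closed, because
integration along $M$ commutes with $d$, and it is
$\mathcal{G}^+$-invariant, because $D$ is natural.

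For $h\in\mathcal{S}^2(M)$ put $\hat h=g^{-1}h$, and define a $1$-form $a_h$
with values in the skew-symmetric endomorphisms by
\[
g(a_h(X)Y,Z)=\tfrac12\bigl((\nabla^g_Yh)(X,Z)-(\nabla^g_Zh)(X,Y)\bigr).
\]
In \cite{FM} this form is denoted by $(\dot\nabla^gh)_{\sk}$.

\begin{theorem}\label{general}
For $g\in\Met M$ and $h,k\in\mathcal{S}^2(M)$,
\[
\sigma_g(h,k)=-2r(2r-1)\int_Mf(a_h,a_k,\Omega^g,\dots,\Omega^g)
-r\int_Mf\bigl((\hat h\hat k)_{\sk},\Omega^g,\dots,\Omega^g\bigr).
\]
\end{theorem}

\begin{proof}
Let $\theta_0$ be an orthonormal coframe of $g$, with Levi-Civita form
$\omega^0$, and let $A=1+\frac12(s\hat h+t\hat k)$. The family
$g(A\cdot,A\cdot)$ has derivatives $h,k$ at $s=t=0$ and orthonormal coframe
$\theta=A\theta_0$. Differentiating $d_M\theta+\omega^b\wedge\theta=0$ at
the origin, we find that $a=\partial_s\omega^b$ satisfies
\[
a(X)Y-a(Y)X=\tfrac12\bigl((\nabla^g_Y\hat h)X-(\nabla^g_X\hat h)Y\bigr).
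\]
The form $a_h$ solves this equation, and a skew-symmetric solution is
unique, as for the Levi-Civita form itself. Hence $\partial_s\omega^b=a_h$,
and likewise $\partial_t\omega^b=a_k$. Since $P=(d_BA)A^{-1}$,
Lemma \ref{frame} gives
\[
\omega=\omega^0+s\,a_h+t\,a_k
-\tfrac14(\hat h\hat k)_{\sk}\,(s\,dt-t\,ds)+O(s^2+t^2).
\]
Therefore, at $s=t=0$,
\[
\Omega=\Omega^g+ds\wedge a_h+dt\wedge a_k
-\tfrac12(\hat h\hat k)_{\sk}\,ds\wedge dt,
\]
and it remains to take the coefficient of $ds\wedge dt$ in $f(\Omega)$.
\end{proof}

\section{Moment maps}

An element $(X,c)\in\mathfrak{X}(M)\times\mathbb{R}$ generates the vector
field $g\mapsto cg-L_Xg$ on $\Met M$. The map $\mu$ of \cite{FM} is
\begin{equation}\label{mu}
\mu(X,c)_g=-2r\int_Mf\bigl((\nabla^gX)_{\sk},\Omega^g,\dots,\Omega^g\bigr).
\end{equation}
It is $\mathcal{G}^+$-equivariant, since its ingredients are natural and
unchanged by constant rescalings of $g$.

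\begin{proposition}\label{moment}
The map $\mu$ is a moment map for $\sigma$: for all $k\in\mathcal{S}^2(M)$,
\[
\sigma_g(cg-L_Xg,\,k)=d\mu(X,c)_g(k).
\]
\end{proposition}

\begin{proof}
Let $\phi_t$ be the flow of $X$ and $E_s$ a local orthonormal frame of
$g+sk$. Consider the family $g_{s,t}=e^{ct}\phi_{t*}(g+sk)$, with the frame
$E=e^{-ct/2}\phi_{t*}E_s$, and put $Z=X+\partial_t$. By naturality,
$L_Z\omega=0$. Writing $\nabla$ for $\nabla^{g_{s,t}}$, we have
\[
\partial_tE=-[X,E]-\tfrac c2E,\qquad
\tfrac12\,g_{s,t}^{-1}\partial_tg_{s,t}=\tfrac c2-(\nabla X)_{\sy}.
\]
So \eqref{D} gives
$D_ZE=\nabla_XE-[X,E]-(\nabla X)_{\sy}E=(\nabla X)_{\sk}E$; that is,
$m=\omega(Z)$ is the matrix of $(\nabla X)_{\sk}$. By Cartan's formula,
$\iota_Z\Omega=-(dm+[\omega,m])$, and then by the Bianchi identity,
\[
\iota_Zf(\Omega)=-2r\,d\bigl(f(m,\Omega,\dots,\Omega)\bigr).
\]
Integrate along $M$. The term $\iota_Xf(\Omega)$ has no component of degree
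$n$ along $M$, so we obtain $\iota_{\partial_t}\sigma=d\mu(X,c)$. Now
evaluate on $\partial_s$ at $s=t=0$.
\end{proof}

\section{Symplectic reduction in dimension 2}

Let $M$ be a surface and $f=p_1$, where
$p_1(\xi)=-\frac{1}{8\pi^2}\tr\xi^2$. We use positively oriented coframes,
written as complex forms $\theta=\theta^1+i\theta^2$. Skew-symmetric
matrices then become imaginary numbers, so that
\begin{equation}\label{abelian}
\omega=i\alpha,\qquad
p_1(\Omega)=\tfrac{1}{4\pi^2}\,d\alpha\wedge d\alpha,\qquad
\Omega^g=-iK\,\vol_g,
\end{equation}
where $\alpha$ is a real $1$-form and $K$ is the Gauss curvature.

\begin{proposition}\label{zero}
The set $\mu^{-1}(0)$ consists of the metrics of constant curvature.
\end{proposition}

\begin{proof}
Since $(\nabla^gX)_{\sk}=\frac i2\star dX^\flat$, formula \eqref{mu} reads
\[
\mu(X,c)_g=\tfrac{1}{4\pi^2}\int_MK\,dX^\flat
=-\tfrac{1}{4\pi^2}\int_MdK\wedge X^\flat .
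\]
This vanishes for every $X$ if $dK=0$. For the converse take
$X^\flat=\star dK$.
\end{proof}

Suppose from now on that $M$ has genus greater than one. Let
$\Met_{\mathrm{hyp}}M$ be the space of metrics with $K=-1$, and let
$\Diff^eM$ be the identity component of $\Diff M$. Fix
$g\in\Met_{\mathrm{hyp}}M$ and write it locally as $e^{2u}|dz|^2$. Let $Q$
be the finite-dimensional space of its holomorphic quadratic differentials.
For $q=\varphi\,dz^2\in Q$ put
\[
h_q=q+\bar q,\qquad \nu_q=e^{-2u}\bar\varphi .
\]
The $h_q$ are the transverse traceless tensors, and the $\nu_q$ are the
harmonic Beltrami differentials. Products $\bar\nu_p\nu_q$ are globally
defined functions.

We use the standard description of the Teichm\"uller space \cite{Tromba}:
the projection
$\Met_{\mathrm{hyp}}M\to\mathcal{T}(M)=\Met_{\mathrm{hyp}}M/\Diff^eM$ is a
smooth principal bundle, and
\[
T_g\Met_{\mathrm{hyp}}M
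=\{L_Xg:X\in\mathfrak{X}(M)\}\oplus\{h_q:q\in Q\}.
\]
The second summand is thus identified with $T_{[g]}\mathcal{T}(M)$. The
Weil-Petersson symplectic form is defined by
\begin{equation}\label{WP}
\sigma_{\WP}(h_p,h_q)=2\int_M\im(\bar\nu_p\nu_q)\,\vol_g
\end{equation}
(for the factor $2$ see \cite[\S5]{Wo07}). It is non-degenerate, being the
imaginary part of a Hermitian product.

Let $B=\{q\in Q:\sup|\nu_q|<1\}$. For $q\in B$ consider the positively
oriented coframe
\[
\theta_q=\theta_0+\nu_q\bar\theta_0=e^udz+e^{-u}\bar\varphi\,d\bar z,
\qquad \theta_0=e^udz .
\]
It is orthonormal for the globally defined metric
\[
g_q=|\theta_q|^2=g+h_q+|\nu_q|^2g .
\]
The family $(g_q)_{q\in B}$ passes through $g$ at $q=0$, with derivative
$h_p$ in the direction $p$. We regard $\nu=\nu_q(z)$ as a local function on
$M\times B$, linear in $q$.

\begin{lemma}\label{key}
Let $i\alpha_0=\partial u-\bar\partial u$. In the coframe $\theta_q$, the
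universal connection form of the family $(g_q)$ is $i\alpha$, with
\[
\alpha=\alpha_0+\frac{\im(\bar\nu\,d_B\nu)}{1-|\nu|^2}.
\]
\end{lemma}

\begin{proof}
Put $\eta=e^{-u}\bar\varphi\,d\bar z$. As $\varphi$ is holomorphic,
\[
d_M\theta_0=\bar\partial u\wedge\theta_0=-i\alpha_0\wedge\theta_0,\qquad
d_M\eta=-\partial u\wedge\eta=-i\alpha_0\wedge\eta .
\]
Adding these, $d_M\theta_q+i\alpha_0\wedge\theta_q=0$. Hence $i\alpha_0$ is
the Levi-Civita form of $g_q$ for every $q\in B$. Next,
\[
\partial_p\theta_q=\nu_p\bar\theta_0
=\frac{\nu_p}{1-|\nu_q|^2}\,(\bar\theta_q-\bar\nu_q\theta_q).
\]
The skew-symmetric part of a map $w\mapsto\lambda w+\lambda'\bar w$ is
$i\im\lambda$. Thus $P(p)_{\sk}=-i\im(\bar\nu_q\nu_p)/(1-|\nu_q|^2)$, and
Lemma \ref{frame} gives the result.
\end{proof}

\begin{theorem}\label{main}
The quotient $\mu^{-1}(0)/(\Diff^eM\times\mathbb{R})$ is $\mathcal{T}(M)$,
and the restriction of $\sigma$ to $\mu^{-1}(0)$ descends to the symplectic
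form $\underline{\sigma}=\frac{1}{2\pi^2}\sigma_{\WP}$.
\end{theorem}

\begin{proof}
By Proposition \ref{zero} and the Gauss-Bonnet theorem, each metric in
$\mu^{-1}(0)$ is a constant multiple of exactly one hyperbolic metric. This
identifies the quotient. The restriction of $\sigma$ is invariant, and by
Proposition \ref{moment} its contraction with any vector tangent to an orbit
is zero. It therefore descends to a form $\underline{\sigma}$ with
$\underline{\sigma}_{[g]}(h_p,h_q)=\sigma_g(h_p,h_q)$.

We compute this number from \eqref{sigma} with the family $(g_q)$, which
need not stay in $\mu^{-1}(0)$. The function $\nu$ vanishes on
$M\times\{0\}$, and $d\alpha_0=-K\vol_g=\vol_g$. So at the points of
$M\times\{0\}$, Lemma \ref{key} gives
\[
d\alpha=\vol_g+\im(d_B\bar\nu\wedge d_B\nu).
\]
The last term is a $2$-form along $B$, whose value on $(p,q)$ is
$2\im(\bar\nu_p\nu_q)$. Squaring, and using \eqref{abelian} and \eqref{WP},
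we get
\[
\sigma_g(h_p,h_q)=\tfrac{1}{4\pi^2}\int_M4\im(\bar\nu_p\nu_q)\,\vol_g
=\tfrac{1}{2\pi^2}\,\sigma_{\WP}(h_p,h_q).\qedhere
\]
\end{proof}

\begin{remark}
Both forms are invariant under the mapping class group, so the identity also
holds on the orbifold $\mu^{-1}(0)/\mathcal{G}^+$, the moduli space of
Riemann surfaces. We have not used that $\sigma_{\WP}$ is closed; as noted
in \cite{FM}, this follows from the theorem.
\end{remark}

\begin{remark}\label{constants}
The curvature formula quoted in \cite{FM} from \cite{natconn} contains a
term $-\frac12\vartheta\wedge\vartheta$, where $\vartheta$ pulls back to
$g^{-1}d_Bg$. The correct coefficient is $-\frac14$, as the proof of
Theorem \ref{general} shows. This is why the last coefficient in that
theorem is $-r$, and not $-2r$ as in \cite{FM}. Moreover, in dimension two,
\cite{FM} writes $\Omega^g$ with the scalar curvature $2K$ in place of $K$.

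These two factors are compensated by the normalization in
\cite[\S5]{FM}. Indeed, $\hat h_q$ acts as $w\mapsto2\nu_q\bar w$, so the
metric associated with \eqref{WP} is
\[
2\int_M\re(\bar\nu_p\nu_q)\,\vol_g
=\tfrac14\int_M\tr(\hat h_p\hat h_q)\,\vol_g\qquad(K=-1).
\]
The metric written there is $\frac12\int_M\tr(\hat h\hat k)\,\vol_g$ at
scalar curvature $-1$, where the area is doubled, so it is four times this
one. With that normalization taken literally, the constant in
Theorem \ref{main} would be $\frac{1}{8\pi^2}$. The constant
$\frac{1}{2\pi^2}$ asserted in \cite{FM} is correct for the standard form
\eqref{WP}.
\end{remark}

\begin{remark}
Wolpert \cite{Wo86} obtains $\frac{1}{2\pi^2}\sigma_{\WP}$ as the fibre
integral of the squared Chern form of the hyperbolic metric on the universal
curve. He uses a different connection and the second variation of the
hyperbolic metric, which is not needed here. The Teichm\"uller space is also
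a symplectic quotient of the space of complex structures, or of metrics with
a fixed area form \cite{Do,Fu,DR}. That construction starts from a different
$2$-form, and it is compared with $\sigma$ in \cite{GeoD}.
\end{remark}

\end{document}
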